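# A short proof of the Awata–Fujino–Ohkubo four-point formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Awata, Fujino and Ohkubo expressed the four-point function of the level-two Ding–Iohara–Miki vertex operator at $q=0$ as a sum over partitions. We prove their formula directly from the defining relations, by separating positive from negative powers of one variable. The proof uses no Hall–Littlewood functions, no PBW basis and no Shapovalov matrix. It also shows that the four-point function is the $q$-binomial series with base $t^{-1}$, and that every multi-point function is a product of such series.

## 1. Setting and statement

Let $K$ be a field of characteristic $0$. Let $t\in K^\times$ not be a root of unity, and put $s=t^{-1}$. The weights $u_i,v_i,w_i$ and the positions $y,z_1,z_2,\dots$ are arbitrary elements of $K^\times$; in particular, they may be indeterminates. The letter $z$ is a formal variable. Write
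$$U=u_1u_2,\qquad V=v_1v_2,\qquad W=w_1w_2 .$$

### Definitions

We recall the definitions of [AFO, §3.3]. The Fock space $\mathcal F_{\vec u}$ is the polynomial ring in variables $p^{(i)}_n$ of degree $n$, for $i=1,2$ and $n\ge1$. The bosons act by
$$b^{(i)}_{-n}=p^{(i)}_n,\qquad b^{(i)}_n=\frac{n}{1-t^n}\,\frac{\partial}{\partial p^{(i)}_n}.$$
The vacuum $|\vec u\rangle$ is $1$, and $\langle\vec u|$ takes the constant term. Put
$$
\Omega_i(z)=\exp\sum_{n\ge1}\frac{p^{(i)}_nz^n}{n},\qquad
E_i(z)=\frac{\Omega_i(z)}{\Omega_i(sz)},\qquad
T_i(z)=\exp\Big(-\sum_{n\ge1}z^{-n}\frac{\partial}{\partial p^{(i)}_n}\Big),
$$
and $T(z)=T_1(z)T_2(z)$. In this notation the currents of [AFO] on $\mathcal F_{\vec u}$ are
$$
\tilde\Lambda^1=u_1E_1T_1,\qquad \tilde\Lambda^2=u_2E_1^{-1}E_2T_2,\qquad \tilde X^{(2)}=U E_2T .
$$
The mode $\tilde X^{(2)}_n$ is the coefficient of $z^{-n}$ in $\tilde X^{(2)}(z)$. The mode $\tilde X^{(1)}_n$ is the coefficient of $z^{-n}$ in $\tilde\Lambda^1$, $\tilde\Lambda^1+\tilde\Lambda^2$ or $\tilde\Lambda^2$, according as $n>0$, $n=0$ or $n<0$.

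The vertex operator $\Phi=\tilde\Phi^{\vec v}_{\vec u}(y)$ is a linear map from $\mathcal F_{\vec u}$ to the completion of $\mathcal F_{\vec v}$ by degree. By definition it satisfies $\langle\vec v|\Phi|\vec u\rangle=1$ and
$$
\tilde X^{(1)}_n\Phi=\Phi\tilde X^{(1)}_n\qquad(n\ge1),\tag{1}
$$
$$
\tilde X^{(2)}_n\Phi=\Phi\tilde X^{(2)}_n-Vy\,\Phi\tilde X^{(2)}_{n-1}\qquad(n\in\mathbb Z).\tag{2}
$$
The definition in [AFO] also includes a relation with $\tilde X^{(1)}_n$ for $n\le0$, which we do not need. As in [AFO], we take the operator as given. Our results hold for any normalized operators satisfying (1) and (2).

The four-point function is the formal sum over the intermediate degree,
$$
\langle\vec w|\tilde\Phi(z_2)\tilde\Phi(z_1)|\vec u\rangle=\sum_{d\ge0}G_d,\qquad
G_d=\langle\vec w|\,\tilde\Phi^{\vec w}_{\vec v}(z_2)\,\pi_d\,\tilde\Phi^{\vec v}_{\vec u}(z_1)\,|\vec u\rangle,
$$
where $\pi_d$ is the projection onto degree $d$.

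Finally, put
$$
(a;s)_d=\prod_{k=0}^{d-1}(1-as^k),\qquad R_d(a)=\frac{(a;s)_d}{(s;s)_d},\qquad B(a;x)=\sum_{d\ge0}R_d(a)\,x^d .
$$
For a partition $\lambda$ of length $\ell(\lambda)$ with $m_j$ parts equal to $j$, put $n(\lambda)=\sum_i(i-1)\lambda_i$ and $b_\lambda(s)=\prod_{j\ge1}(s;s)_{m_j}$.

**Theorem.** *Let $x=\dfrac{u_1u_2z_1}{w_1w_2z_2}$ and $a=\dfrac{w_1w_2}{v_1v_2}$. Then, degree by degree,*
$$
\langle\vec w|\tilde\Phi(z_2)\tilde\Phi(z_1)|\vec u\rangle
=B(a;x)
=\sum_\lambda x^{|\lambda|}\,\frac{\prod_{k=1}^{\ell(\lambda)}(1-t^{k-1}a)}{t^{2n(\lambda)}\,b_\lambda(t^{-1})}.\tag{3}
$$

### Previous work

The equality of the two outer expressions in (3) is the main theorem of Awata, Fujino and Ohkubo [AFO]. Their proof, also presented in Ohkubo's thesis [O], is the only one I know of. It has four stages.

1. Jing's vertex operator theorem identifies the PBW vectors with products of Hall–Littlewood functions.
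2. Hall–Littlewood orthogonality is used to invert the Shapovalov matrix, which also shows that the PBW vectors form a basis.
3. One column of the inverse matrix is evaluated by the principal specialization formula, or by contour integrals.
4. The matrix elements of $\tilde\Phi$ on PBW vectors are computed recursively, using quadratic relations among the modes.

At generic $q$, Fukuda, Ohkubo and Shiraishi [FOS] computed all matrix elements of the vertex operator between generalized Macdonald functions. They use screened vertex operators and the Kajihara–Noumi transformation. That much deeper result gives a sum over pairs of partitions rather than (3).

### What is new

We replace all four stages by two elementary lemmas, and no outside result is used in proving them. Lemma 1 gives the first equality in (3), and Lemma 2 gives the second. The argument also yields two statements that are not in [AFO]: the closed form $B(a;x)$, and a product formula for any number of vertex operators (Section 4).

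The guiding idea is that an AGT vertex operator has simple commutation relations with a Heisenberg algebra. This idea is familiar from Carlsson–Okounkov [CO] and Neguț [N]. The identity in Lemma 2 is classical, being a specialization of the Hall–Littlewood Cauchy identity [M, Ch. III, §§2, 4]. We prove it from scratch with the standard $q$-Taylor method, which goes back to Jackson (see [IS] for such arguments).

## 2. The first equality

**Lemma 1.** *The operator $\Phi=\tilde\Phi^{\vec v}_{\vec u}(y)$ satisfies*

**(a)** $\ \Phi\,1=\Omega_2(Uy)$;

**(b)** $\ \Phi\,\Omega_2(z)=B\Big(\dfrac VU;\dfrac z{Vy}\Big)\,\Omega_2(z)\,\Phi$, *as operator-valued power series in $z$.*

*Proof.* Relation (2) says that
$$V E_2(z)T(z)\,\Phi=U(1-Vy/z)\,\Phi\,E_2(z)T(z).$$
Multiply on the left by $E_2(z)^{-1}$ and on the right by $T(z)^{-1}$:
$$
V\,T(z)\,\Phi\,T(z)^{-1}=U(1-Vy/z)\,E_2(z)^{-1}\,\Phi\,E_2(z).
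$$
This is legitimate because the coefficient of $z^k$ in $E_i^{\pm1}$ or $T^{\pm1}$ changes degree by $k$. Between fixed degrees, only finitely many terms of a left factor $E_i^{\pm1}$ or a right factor $T^{\pm1}$ contribute.

The left side is $V\Phi$ plus negative powers of $z$. The right side is $-UVy\,z^{-1}\Phi$ plus nonnegative powers of $z$. **Hence both sides equal $V(1-Uy/z)\Phi$.** That is,
$$
T(z)\,\Phi=(1-Uy/z)\,\Phi\,T(z),\qquad
E_2(z)^{-1}\,\Phi\,E_2(z)=\frac{1-z/(Uy)}{1-z/(Vy)}\,\Phi .\tag{4}
$$

(a) Let $\psi=\Phi1$. For $n\ge1$ we have $\tilde X^{(1)}_n1=0$, so (1) gives $\tilde X^{(1)}_n\psi=0$. Thus $E_1(z)T_1(z)\psi$ has no negative powers of $z$. Multiplying by $E_1(z)^{-1}$ shows the same for $T_1(z)\psi$, so
$$T_1(z)\psi=\psi.$$
The first relation in (4), applied to $1$, now gives
$$T_2(z)\psi=(1-Uy/z)\psi.$$
Taking logarithms of the operators and their eigenvalues, as power series in $z^{-1}$, we get
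$$
\frac{\partial\psi}{\partial p^{(1)}_n}=0,\qquad
\frac{\partial\psi}{\partial p^{(2)}_n}=\frac{(Uy)^n}{n}\,\psi\qquad(n\ge1).
$$
Since $\psi$ has constant term $1$, it equals $\Omega_2(Uy)$.

(b) Put $\xi=z/(Vy)$ and $c=V/U$, and write
$$C(z)=\Omega_2(z)^{-1}\,\Phi\,\Omega_2(z)=\sum_{d\ge0} C_d\,\xi^d.$$
Since $\Omega_2(z)=E_2(z)\Omega_2(sz)$, the second relation in (4) gives $(1-\xi)C(z)=(1-c\xi)C(sz)$. Comparing coefficients,
$$(1-s^d)\,C_d=(1-cs^{d-1})\,C_{d-1}\qquad(d\ge1).$$
As $C_0=\Phi$, we get $C_d=R_d(c)\,\Phi$. ∎

Write $\Omega_2(z)=\sum_d h_dz^d$, where $h_d$ has degree $d$. By (a),
$$\pi_d\,\tilde\Phi(z_1)|\vec u\rangle=(Uz_1)^d\,h_d.$$
Now apply (b) for the operator $\tilde\Phi^{\vec w}_{\vec v}(z_2)$ to the vacuum and pair with $\langle\vec w|$. The coefficient of $z^d$ is
$$\langle\vec w|\tilde\Phi(z_2)\,h_d=R_d(W/V)\,(Wz_2)^{-d}.$$
Therefore $G_d=R_d(a)\,x^d$, which is the first equality in (3).

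## 3. The second equality

In this section $a$ is a variable. The coefficient attached to $\lambda$ in (3) is
$$
\omega_\lambda(a)=\frac{s^{2n(\lambda)}}{b_\lambda(s)}\prod_{k=0}^{\ell(\lambda)-1}(1-s^{-k}a).
$$
Put $S_d(a)=\sum_{|\lambda|=d}\omega_\lambda(a)$.

**Lemma 2.** *$S_d(a)=R_d(a)$ for all $d\ge0$.*

*Proof.* Put
$$N_\ell(a)=\frac{(1-a)(s-a)\cdots(s^{\ell-1}-a)}{(s;s)_\ell},\qquad N_0=1.$$
Since $S_0=R_0=1$, it suffices to show that both sequences satisfy the recursion
$$
f_d(a)=\sum_{\ell=1}^{d}s^{\binom\ell2}\,f_{d-\ell}(s^\ell)\,N_\ell(a)\qquad(d\ge1).\tag{5}
$$

*The sequence $S_d$.* Removing the first column is a bijection from partitions $\lambda$ of $d$ of length $\ell$ to partitions $\mu$ of $d-\ell$ of length $m\le\ell$. We have
$$
n(\lambda)=n(\mu)+\binom\ell2,\qquad
b_\lambda(s)=(s;s)_{\ell-m}\,b_\mu(s),\qquad
\prod_{k=0}^{m-1}(1-s^{\ell-k})=\frac{(s;s)_\ell}{(s;s)_{\ell-m}}.
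$$
Hence $\omega_\lambda(a)=s^{\binom\ell2}\,\omega_\mu(s^\ell)\,N_\ell(a)$. The restriction $m\le\ell$ can be dropped when summing over $\mu$, because $\omega_\mu(s^\ell)=0$ for $m>\ell$. Summing over $\mu$ and $\ell$ gives (5).

*The sequence $R_d$.* Let $(Df)(a)=\big(f(sa)-f(a)\big)/a$. After common factors are pulled out, the identities
$$
s^{\ell-1}(1-sa)-(s^{\ell-1}-a)=a(1-s^\ell),\qquad (1-s^da)-(1-a)=a(1-s^d)
$$
give, respectively,
$$
DN_\ell=N_{\ell-1},\qquad (DR_d)(a)=R_{d-1}(sa)\qquad(\ell,d\ge1).
$$
The $N_\ell$ form a basis of $K[a]$, and $N_\ell(1)=0$ for $\ell\ge1$. So the coefficient of $N_\ell$ in any polynomial $f$ is $(D^\ell f)(1)$. Iterating the formula for $DR_d$ gives
$$(D^\ell R_d)(a)=s^{\binom\ell2}R_{d-\ell}(s^\ell a)\qquad(0\le\ell\le d).$$
Thus the expansion of $R_d$ in this basis is (5); the term $\ell=0$ is absent because $R_d(1)=0$. ∎

This completes the proof of the Theorem.

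**Remark.** For complex parameters with $|t|>1$ and $|x|<1$, the $q$-binomial theorem turns (3) into the product
$$
\langle\vec w|\tilde\Phi(z_2)\tilde\Phi(z_1)|\vec u\rangle
=\prod_{k\ge0}\frac{1-t^{-k}\,u_1u_2z_1/(v_1v_2z_2)}{1-t^{-k}\,u_1u_2z_1/(w_1w_2z_2)} .
$$

## 4. Any number of vertex operators

Let $\vec u^{\,0},\dots,\vec u^{\,k}$ be weights, and let $U_j$ be the product of the two entries of $\vec u^{\,j}$. Let $\Phi_j$ be the vertex operator from weight $\vec u^{\,j-1}$ to weight $\vec u^{\,j}$ at position $z_j$.

**Corollary.**
$$
\langle\vec u^{\,k}|\Phi_k\cdots\Phi_1|\vec u^{\,0}\rangle
=\prod_{1\le i<j\le k}B\Big(\frac{U_j}{U_{j-1}};\ \frac{U_{i-1}z_i}{U_jz_j}\Big).
$$
*More precisely, the contribution of intermediate degrees $d_1,\dots,d_{k-1}$ on the left is the term in $\prod_j(z_j/z_{j+1})^{d_j}$ on the right.*

*Proof.* For formal variables $\zeta_i$, Lemma 1 gives
$$
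\Phi_j\Big(\prod_{i<j}\Omega_2(\zeta_i)\Big)
=\Omega_2(U_{j-1}z_j)\prod_{i<j}\Big[B\Big(\frac{U_j}{U_{j-1}};\frac{\zeta_i}{U_jz_j}\Big)\,\Omega_2(\zeta_i)\Big].
$$
To record the intermediate degrees, insert $\sum_d\varepsilon_j^d\pi_d$ between $\Phi_{j+1}$ and $\Phi_j$, with $\varepsilon_j$ a formal variable. This operator multiplies the argument of each factor $\Omega_2$ by $\varepsilon_j$. Apply the displayed formula for $j=1,\dots,k$ in turn, with $\zeta_i=\varepsilon_i\cdots\varepsilon_{j-1}U_{i-1}z_i$ at step $j$. Pairing with $\langle\vec u^{\,k}|$ replaces each $\Omega_2$ by $1$ and leaves the stated product, with $z_i/z_j$ multiplied by $\varepsilon_i\cdots\varepsilon_{j-1}$. ∎

## Appendix. The intermediate PBW expressions

Nothing above depends on this appendix. The displayed calculation in the theorem of [AFO] reaches the partition sum through two intermediate expressions, and for completeness we recover them too. They involve the vectors
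$$
|\tilde X_{\lambda,\mu}\rangle=\tilde X^{(2)}_{-\mu_1}\tilde X^{(2)}_{-\mu_2}\cdots\tilde X^{(1)}_{-\lambda_1}\tilde X^{(1)}_{-\lambda_2}\cdots|\vec v\rangle,\qquad
\langle\tilde X_{\lambda,\mu}|=\langle\vec v|\cdots\tilde X^{(1)}_{\lambda_2}\tilde X^{(1)}_{\lambda_1}\cdots\tilde X^{(2)}_{\mu_2}\tilde X^{(2)}_{\mu_1},
$$
and the inverse $S^{\vec\lambda\vec\mu}$ of their Gram matrix. The first expression inserts $\sum|\tilde X_{\vec\lambda}\rangle S^{\vec\lambda\vec\mu}\langle\tilde X_{\vec\mu}|$ between the two vertex operators. The second keeps only the terms with $\vec\lambda=(\emptyset,\lambda)$ and $\vec\mu=(\emptyset,(1^{|\lambda|}))$.

Since $T_i(z)$ is the shift $p^{(i)}_n\mapsto p^{(i)}_n-z^{-n}$, we have
$$T_i(z)E_i(z')=\frac{1-z'/z}{1-sz'/z}\,E_i(z')T_i(z).$$
Also, $T$ commutes with $E_2/E_1$, and $T_1$ commutes with $E_2$. Move all shifts to the right and expand the scalar factors. Up to a nonzero constant, $|\tilde X_{\lambda,\mu}\rangle$ becomes
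$$\prod_i\big([z^{\lambda_i}]\,E_2/E_1\big)\prod_j\big([z^{\mu_j}]\,E_2\big)$$
plus similar monomials indexed by pairs that are higher in componentwise dominance order. Since $1-s^n\ne0$, the coefficients of positive powers of $z$ in $E_2/E_1$ and $E_2$ freely generate $\mathcal F_{\vec v}$. So the kets form a basis, and those indexed by $(\emptyset,\mu)$ span the polynomials in the $p^{(2)}_n$. The same argument with $T_1,T$ in place of $E_2/E_1,E_2$ shows that the bras form a basis. Thus the inserted operator is the identity, which gives the first expression.

Let $\psi=\tilde\Phi(z_1)|\vec u\rangle$. By Lemma 1(a), $\psi$ involves only the $p^{(2)}_n$. So its coordinate $\sum_{\vec\mu}S^{\vec\lambda\vec\mu}\langle\tilde X_{\vec\mu}|\psi\rangle$ vanishes unless $\vec\lambda=(\emptyset,\lambda)$. By (1) and (4),
$$\tilde X^{(1)}_n\psi=0,\qquad \tilde X^{(2)}_n\psi=-\delta_{n,1}\,UVz_1\,\psi\qquad(n\ge1).$$
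So $\langle\tilde X_{\vec\mu}|\psi\rangle$ vanishes unless $\vec\mu=(\emptyset,(1^d))$. The Gram matrix is block diagonal by degree, so $d=|\lambda|$. This gives the second expression.
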